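# Crossovers of Colored Noise in Quantum Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency power spectrum of the statistics $\delta_n^{(\alpha)}$, which are the derivatives and primitives of the fluctuating staircase sampled at the energy levels. The result is asymptotically exact for every integer $\alpha$, for circular ensembles with any Dyson index $\beta>0$ and for Poisson spectra. For $\alpha\neq0$, the known laws $1/f^{1-2\alpha}$ (chaotic) and $1/f^{2-2\alpha}$ (regular) acquire a second term. For the $m$-fold primitive of $M$ levels they hold only up to the harmonic $M^{1/m}$ (chaotic, $m\ge2$) or $M^{1/(2m)}$ (regular), beyond which the noise returns to $1/f$ and $1/f^2$. For derivatives with Gaussian smoothing of any fixed width, the noise is white if $\alpha$ is odd and $f^2$ if $\alpha$ is even, in chaotic and regular spectra alike.

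&nbsp;

The energy levels of a quantum system reflect the dynamics of its classical counterpart. Generic integrable systems are expected to have Poisson spectra [1], and chaotic ones to follow random matrix theory [2]. Relaño *et al.* [3] read the staircase fluctuations $\delta_n$ as a time series, and found $1/f$ noise in the chaotic case and $1/f^2$ noise in the regular one. Faleiro *et al.* [4] related these laws to the spectral form factor. Salasnich [5] applied that relation to derivatives and primitives of the staircase, obtaining statistics $\delta_n^{(\alpha)}$ with one color for each integer $\alpha$.

The theory of $\delta_n$ itself has since become exact. Riser, Osipov and Kanzieper [6] showed that the form factor gives only the leading term, and expressed the full spectrum of the unitary class through Painlevé transcendents. Forrester and Witte [7] treated the orthogonal and symplectic classes. Recent work gives fine asymptotics for the variances of ordered levels [8] and for level counts at general $\beta$ [9]. To our knowledge, the statistics with $\alpha\ne0$ have not been studied beyond the form factor approximation.

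In this paper we find the leading behavior of the power spectrum for the whole family, with exact constants. The form factor argument treats the staircase as if it were sampled on a regular grid, whereas it is sampled at the levels. For $\alpha\neq0$ this produces a second term, which can exceed the first by a power of the number of levels. The effect resembles jitter noise in signal processing [10], except that here the sampling times are determined by the signal. The resulting law is Eq. (38), and Eq. (39) covers derivatives at fixed resolution.

We consider $M$ unfolded levels on a circle of length $M$, with joint density proportional to

$$
\prod_{i<j}\left|\sin\frac{\pi(E_j-E_i)}{M}\right|^{\beta}. \tag{1}
$$

The values $\beta=1,2,4$ give Dyson's circular ensembles, and we call every $\beta>0$ chaotic. The regular case is $\beta=0$. The levels are ordered and continued by $E_{n+M}=E_n+M$. The label $1$ goes to a level picked at random, so the spacings $s_n=E_{n+1}-E_n$ are stationary in $n$. So are the displacements

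$$
u_n=E_n-n-\frac1M\sum_{j=1}^M(E_j-j). \tag{2}
$$

Let $N_{osc}(E)$ be the staircase minus $E$, shifted to have zero mean over the circle and given its midpoint value at each jump. For $\alpha>0$, $N_{osc}^{(\alpha)}$ is its $\alpha$-th derivative. For $\alpha=-m<0$ it is the $m$-th periodic primitive with zero mean. The derivatives are singular exactly at the levels, so they must be measured with some resolution $\eta$. We fix a real, even Schwartz function $\phi$ with integral one and Fourier transform $\Phi(t)=\int\phi(x)e^{-itx}dx$, and put $\phi_\eta(x)=\phi(x/\eta)/\eta$. The statistics of Ref. [5] are then

$$
\delta_n^{(\alpha)}=\begin{cases}N_{osc}^{(\alpha)}(E_n), & \alpha\le0,\\[2pt] (\phi_\eta*N_{osc}^{(\alpha)})(E_n), & \alpha>0.\end{cases} \tag{3}
$$

Their power spectrum is

$$
S_M^{(\alpha)}(k)=|\hat\delta^{(\alpha)}_\omega|^2,\qquad \omega=\frac{2\pi k}{M},\qquad \hat y_p=\frac1{\sqrt M}\sum_{n=1}^My_ne^{-ipn}, \tag{4}
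$$

with $k\ge1$. Frequencies $p,q$ are nonzero multiples of $2\pi/M$, added modulo $2\pi$ and represented in $(-\pi,\pi]$. We set

$$
C(p)=\frac{c}{|p|^{\gamma}},\qquad (\gamma,c)=\begin{cases}(1,\,1/\pi\beta), & \beta>0,\\ (2,\,1), & \beta=0.\end{cases} \tag{5}
$$

With the factors of $2\pi$ restored, the law proposed in Ref. [5] for $k/M\ll1$ reads

$$
\langle S_M^{(\alpha)}(k)\rangle\simeq c\,\omega^{2\alpha-\gamma}. \tag{6}
$$

Our limit is $\omega\to0$ for $\alpha\le0$, and $\eta\to\infty$, $\eta\omega\to0$ for $\alpha>0$. No other relation between $k$, $M$ and $\eta$ is imposed, and $\simeq$ means that the ratio tends to one. Constants $K$ may depend on $\alpha,\beta,\phi$ and on the order of a moment, but not on $k,M,\eta$. We write $\|X\|_l=\langle|X|^l\rangle^{1/l}$, $v\cdot w=\sum_nv_nw_n$, $|v|^2=\bar v\cdot v$ and $\Delta_dv_n=v_{n+d}-v_n$. A quantity that is multiplied by $e^{i\omega}$ under the shift $n\to n+1$ has zero mean, a fact we use without further comment.

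Our starting point is that each statistic is a sum over pairs of levels,

$$
\delta_n^{(\alpha)}=\text{const}+\sum_d g(d+u_n-u_{n-d}). \tag{7}
$$

For $\alpha=-m\le0$ the sum runs over $1\le d<M$, and $g(x)=-M^m\mathcal B_{m+1}(x/M)/(m+1)!$, where $\mathcal B_{m+1}$ is a Bernoulli polynomial. In particular $\delta_n^{(0)}=-u_n$. For $\alpha>0$ the sum runs over all $d\ne0$, and $g=\phi_\eta^{(\alpha-1)}$. Taylor expansion to second order gives

$$
\hat\delta^{(\alpha)}_\omega=L\,\hat u_\omega+Q+R,\qquad Q=\frac1{\sqrt M}\sum_{p+q=\omega}B(p,q)\,\hat u_p\hat u_q, \tag{8}
$$

where $R$ is the remainder and

$$
L=\sum_dg'(d)(1-e^{-i\omega d}),\qquad B=\frac12\sum_dg''(d)(1-e^{-ipd})(1-e^{-iqd}). \tag{9}
$$

The linear term yields Eq. (6). The main task is to compute the variance of $Q$ uniformly in $M$. We do this by combining convexity in the ordered coordinates, as in Ref. [11], with integration by parts in the spirit of the loop equations [12].

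We begin with some upper bounds. Let $\beta>0$, and put $\ell_{nd}=E_{n+d}-E_n=d(1+x_{nd})$, so that $x_{nd}=\Delta_du_n/d$. By Euler's product for the sine and the identity $\sum_nx_{nd}=0$, the density (1) is proportional to $e^{-U}$, with

$$
U=\beta\sum_{n=1}^M\sum_{d\ge1}\left[x_{nd}-\ln(1+x_{nd})\right]. \tag{10}
$$

The domain $\{\sum u_n=0,\ s_n>0\}$ is convex, and the Hessian $H$ is the positive form $\beta\sum_{n,d}|\Delta_dv_n|^2/\ell_{nd}^2$. Gradients are taken with respect to the levels. The Brascamp–Lieb inequality [13] states that

$$
\operatorname{Var}F\le\langle\Gamma(\nabla F)\rangle,\qquad \Gamma(w)=\bar w\cdot H^{-1}w. \tag{11}
$$

We call $J$ a flow for $w$ if $w\cdot v=\sum_{n,d}J_{nd}\Delta_dv_n$ for all $v$. For any flow, the Cauchy–Schwarz inequality gives

$$
\Gamma(w)\le\beta^{-1}\sum_{n,d}\ell_{nd}^2|J_{nd}|^2. \tag{12}
$$

We also use Borell's lemma [14]: under a log-concave law, $\|X\|_l\le K\|X\|_1$ for every affine function $X$. Since $\ell_{nd}$ is positive with mean $d$, it follows that $\|\ell_{nd}\|_l\le Kd$.

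The Hessian $H_0$ at $u=0$ is a convolution, with eigenvalues

$$
\lambda(p)=\beta\sum_{d\ge1}\frac{|e^{ipd}-1|^2}{d^2}=\beta\left(\pi|p|-\frac{p^2}2\right). \tag{13}
$$

Suppose that $w=\sum_qw_q\nabla\hat u_q$ has random coefficients with $\|\sum_qz_qw_q\|_4^2\le\sum_q|z_q|^2\kappa_q$ for all constants $z_q$. The flow $J_{nd}=\beta d^{-2}\Delta_d(H_0^{-1}w)_n$ then satisfies

$$
\langle\ell_{nd}^2|J_{nd}|^2\rangle\le \frac{K}{Md^2}\sum_q\frac{|e^{iqd}-1|^2\kappa_q}{\lambda(q)^2}.
$$

Summing over $n$ and $d$, we obtain

$$
\langle\Gamma(w)\rangle\le K\sum_q\frac{\kappa_q}{\lambda(q)}. \tag{14}
$$

The choice $w=\nabla\hat u_p$ gives $\langle|\hat u_p|^2\rangle\le KC(p)$. Different modes are orthogonal by stationarity, so Borell's lemma yields

$$
\Big\|\sum_pz_p\hat u_p\Big\|_l^2\le K\sum_p|z_p|^2C(p),\qquad \|\Delta_du_n\|_l^2\le KV_d, \tag{15}
$$

with $V_d=\ln2d$.

For $\beta=0$ the spacings are uniform on a simplex. We can write $s_n=X_n/\bar X$, where the $X_n$ are independent unit exponentials and their arithmetic mean $\bar X$ is independent of $s$. Since $\hat s_p=(e^{ip}-1)\hat u_p$,

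$$
\langle|\hat u_p|^2\rangle=\frac{M}{M+1}\,\frac1{4\sin^2(p/2)}. \tag{16}
$$

Hence Eq. (15) holds again, now with $V_d=d$. In place of Eq. (11) we use the Poincaré inequality of the simplex [15],

$$
\operatorname{Var}F\le\sum_j\left\langle s_j\,|\partial F/\partial s_j|^2\right\rangle. \tag{17}
$$

For $\beta>0$ we also need to control clusters of levels. The $l$-point correlation function is at most the product of three factors:

- the ratio $Z_{M-l}/Z_M=O(M^{-l\beta/2})$ of the normalizations $Z_M=(M\beta/2)!/[(\beta/2)!]^M$ [16];
- the interaction among the $l$ points, which is $O(M^{-\beta l(l-1)/2})$ on sets of bounded diameter;
- the average of $\prod_{j\le l}|P(e^{2\pi iE_j/M})|^\beta$, where $P$ is the characteristic polynomial of the ensemble of size $M-l$.

By Hölder's inequality, the last factor is at most $\langle|P(1)|^{l\beta}\rangle=O(M^{l^2\beta/2})$ [16]. The exponents cancel, so the correlation functions are bounded on sets of bounded diameter, uniformly in $M$.

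Fix $r=10$ and let $D_j=E_{j+r}-E_j$. The case $l=r+1$ shows that $D_j<t\le1$ has probability at most $Kt^r$. For $d\ge r$, the length $\ell_{nd}$ contains $\lfloor d/r\rfloor$ such blocks. By convexity of $1/x$,

$$
\|1/D_j\|_8\le K,\qquad \|(1+x_{nd})^{-1}\|_8\le K\quad(d\ge r). \tag{18}
$$

We now derive an approximate Gaussian integration by parts for $\beta>0$. Displacing the levels along a fixed periodic sequence $a_n$ would produce the terms $1/s_n$, whose variance is infinite for $\beta\le1$. We avoid them by spreading each increment $b_j=a_{j+1}-a_j$ over $r$ spacings, in proportion to their lengths:

$$
\psi[a]_n=a_n+\xi_n,\qquad \xi_n=\sum_{j=n-r+1}^{n-1}b_j\Theta_{nj},\qquad \Theta_{nj}=\frac{E_n-E_j}{D_j}-1. \tag{19}
$$

Here $|\Theta_{nj}|\le1$, so $|\xi|\le r|b|$. Moreover, $\Theta_{nj}$ depends only on $s_j,\dots,s_{j+r-1}$, and $|s_l\,\partial\Theta_{nj}/\partial s_l|\le1$. Direct computation gives

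$$
\psi_{n+1}-\psi_n=s_n\sum_{j=n-r+1}^n\frac{b_j}{D_j},\qquad \operatorname{div}\psi=(r-1)\sum_j\frac{b_j}{D_j}. \tag{20}
$$

The field $\psi$ is bounded and the density vanishes on the boundary. Therefore, for every polynomial $F$ in $u$,

$$
\langle\psi\cdot\nabla F\rangle=\langle F\,(\psi\cdot\nabla U-\operatorname{div}\psi)\rangle=\Big\langle F\,\Big(a\cdot H_0u+\sum_jb_j\rho_j\Big)\Big\rangle. \tag{21}
$$

To identify the last term, note that $\psi\cdot\nabla U=\beta\sum_{n,d}y_{nd}\Delta_d\psi_n$, with $y_{nd}=1/d-1/\ell_{nd}=x_{nd}/\ell_{nd}$. Using $\sum_n\Delta_d\psi_n=0$ for $d<r$, we find

$$
\sum_jb_j\rho_j=\beta\sum_{n,\,d\ge r}\frac{x_{nd}\Delta_d\xi_n-x_{nd}^2\Delta_da_n}{\ell_{nd}}-\beta\sum_{n,\,d<r}\left[\frac{\Delta_d\psi_n}{\ell_{nd}}+\frac{x_{nd}\Delta_da_n}{d}\right]-\operatorname{div}\psi. \tag{22}
$$

The right side is linear in $b$, through Eqs. (19) and (20) and $\Delta_da_n=b_n+\dots+b_{n+d-1}$. This defines the stationary sequence $\rho_j$, which has a finite fourth moment by Eqs. (15) and (18). We claim that, for every configuration and every $b$,

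$$
\Gamma\Big(\sum_jb_j\nabla\rho_j\Big)\le\sum_j|b_j|^2Y_j, \tag{23}
$$

where the $Y_j\ge0$ do not depend on $b$ and $\|Y_j\|_2\le K$. Since $\sqrt\Gamma$ is a seminorm, we may treat the derivatives of Eq. (22) in three groups.

First, differentiating $x_{nd}$ and $\ell_{nd}$ in the first sum gives a flow with

$$
\ell_{nd}|J_{nd}|\le\beta\,\frac{|\Delta_d\xi_n|+|x_{nd}|(2+x_{nd})|\Delta_da_n|}{d\,(1+x_{nd})}.
$$

We insert $|\Delta_da_n|^2\le d\sum_{j=n}^{n+d-1}|b_j|^2$ and $|\xi_n|^2\le r\sum_{n-r<j<n}|b_j|^2$ in Eq. (12). By Eqs. (15) and (18), the contribution to $\|Y_j\|_2$ is at most $K\sum_dd^{-2}\ln2d$.

Second, the part containing $\xi$ equals $\sum_n\xi_nf_n$, with $f_n=\beta\sum_{d\ge r}(y_{n-d,d}-y_{nd})$ and $\|f_n\|_4\le K\sum_dd^{-2}\sqrt{\ln2d}$. Differentiating $\xi$ gives a flow with $d=1$. It contributes at most $K\sum_{j<n<j+r}f_n^2$ to $Y_j$.

Third, in the remaining terms each $b_j$ multiplies a bounded number of functions of nearby spacings. By Eq. (20), these have the form $s_l/(\ell_{nd}D_j)$, $x_{nd}$ or $1/D_j$. Applying $s\,\partial/\partial s$ to them, for any spacing $s$, gives at most $2/D_j$ or $s$ in absolute value. These bounds have finite fourth moments, uniformly in $M$. This proves Eq. (23).

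For deterministic real $a$, the variable $F=\sum_jb_j\rho_j$ has zero mean by Eq. (21). Applying Eq. (11) to $F$ and $F^2$ gives $\|F\|_4^4\le4\|F\|_4^2\|\Gamma\|_2+\|\Gamma\|_2^2$, where $\Gamma=\Gamma(\nabla F)$. Hence $\|F\|_4\le K|b|$, and the same follows for complex $a$. Let $\psi^p$ and $\xi^p$ be the fields built from $a_n=e^{-ipn}/\sqrt M$. Equation (21) becomes

$$
\langle\hat u_pF\rangle=\frac{\langle\psi^p\cdot\nabla F\rangle}{\lambda(p)}-\langle\epsilon_pF\rangle,\qquad \epsilon_p=\frac{e^{-ip}-1}{\lambda(p)}\,\hat\rho_p, \tag{24}
$$

and we have shown that

$$
\Big\|\sum_pz_p\epsilon_p\Big\|_4^2\le K\sum_p|z_p|^2. \tag{25}
$$

Taking $F=\hat u_{-p}$ and using $|\xi^p|\le r|p|$, we get

$$
\langle|\hat u_p|^2\rangle=C(p)\left[1+O(|p|^{1/2})\right]. \tag{26}
$$

By Eq. (16) this also holds for $\beta=0$. It is the known law for $\alpha=0$ [4,6,7], in a form that is uniform in $M$ and $p$.

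The next step is a Wick formula for $Q$, valid for any symmetric kernel $B$. Define

$$
W=\frac2M\sum_{p+q=\omega}|B|^2C(p)C(q),\qquad W'=\frac1M\sum_{p+q=\omega}|B|^2C(p)C(q)\,(|p|+|q|). \tag{27}
$$

Note that $W'\le\pi W$. We claim that, for every $\beta\ge0$,

$$
\left|\langle|Q|^2\rangle-W\right|\le K\sqrt{WW'},\qquad |\langle Q\,\hat u_{-\omega}\rangle|^2\le KC(\omega)\sqrt{WW'}. \tag{28}
$$

Let $\beta>0$, in which case $W'=(2c/M)\sum|B|^2C(q)$. Apply Eq. (24) to $\hat u_qF$ and sum over $p+q=\omega$. Since $\omega\ne0$, we have $\psi^p\cdot\nabla\hat u_q=\xi^p\cdot\nabla\hat u_q$. Thus

$$
\langle QF\rangle=\langle\psi[a]\cdot\nabla F\rangle+\langle(R_1-R_2)F\rangle, \tag{29}
$$

where now $a$ is random:

$$
a_n=\frac1M\sum\frac{B\,\hat u_q}{\lambda(p)}e^{-ipn},\qquad R_1=\frac1{\sqrt M}\sum\frac{B\,\xi^p\cdot\nabla\hat u_q}{\lambda(p)},\qquad R_2=\frac1{\sqrt M}\sum B\,\epsilon_p\hat u_q .
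$$

By Eq. (15), the increments $b_j$ of $a$ satisfy $\sum_j\|b_j\|_4^2\le KW'$. In particular $\langle|\xi|^2\rangle\le KW'$.

We have $R_2=\sum_jb_j\rho_j$, so its gradient has two parts. The part $\sum_jb_j\nabla\rho_j$ has $\langle\Gamma\rangle\le KW'$ by Eq. (23). The part $M^{-1/2}\sum B\epsilon_p\nabla\hat u_q$ obeys the same bound, by Eqs. (25) and (14) with $\kappa_q=K|B|^2/M$. Therefore $\|R_2\|_2^2\le KW'$.

From Eq. (19),

$$
R_1=\sum_{l=1}^{r-1}\frac{z_l}{\sqrt M}\sum_ne^{-i\omega n}\Theta_{n,n-l},\qquad |z_l|\le \frac KM\sum|B|\le K\sqrt{W'}.
$$

By Eqs. (11) and (12), each sum over $n$ has variance at most $KM$. Therefore $\|R_1\|_2^2\le KW'$ as well.

Now take $F=\bar Q$ in Eq. (29). We have

$$
a\cdot\nabla\bar Q=\frac2M\sum\frac{|B|^2|\hat u_q|^2}{\lambda(p)},\qquad \langle|\nabla Q|^2\rangle=\frac4M\sum|B|^2\langle|\hat u_q|^2\rangle\le KW'.
$$

By Eqs. (13) and (26) and the Cauchy–Schwarz inequality, the first quantity has mean $W+O(\sqrt{WW'})$. Hence $\|Q\|_2^2=W+O(\sqrt{WW'})+O(\sqrt{W'}\|Q\|_2)$. This gives $\|Q\|_2^2\le KW$, and then the first bound in Eq. (28). For $F=\hat u_{-\omega}$ we have $a\cdot\nabla F=0$, because there is no term with $q=0$. The other terms are $O(\sqrt{W'C(\omega)})$, which gives the second bound.

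For $\beta=0$ the moments are explicit. The joint cumulant of $l$ modes $\hat X_p=\bar X\hat s_p$ is $(l-1)!\,M^{1-l/2}$ if their frequencies sum to zero, and vanishes otherwise. With $G=B/[(e^{ip}-1)(e^{iq}-1)]$ and $Z=M^{-1}\sum G$, we obtain

$$
\langle\bar X^4\rangle\langle|Q|^2\rangle=\frac2M\sum|G|^2+6|Z|^2,\qquad \langle\bar X^3\rangle\langle Q\,\hat u_{-\omega}\rangle=\frac{2Z}{e^{-i\omega}-1}.
$$

Here $\langle\bar X^l\rangle=1+O(1/M)$ and $W/M\le KW'$, while $|G|^2=|B|^2C(p)C(q)[1+O(p^2+q^2)]$. Since $M^{-1}\sum|p|^{-1/2}\le K$, we also have $|Z|^2\le KM^{-1}\sum|G|^2|p|^{1/2}\le K\sqrt{WW'}$. This completes the proof of Eq. (28).

Together, Eqs. (26) and (28) show that

$$
\langle|L\hat u_\omega+Q|^2\rangle\simeq|L|^2C(\omega)+W\qquad\text{if }\omega\to0\text{ and }W'/W\to0. \tag{30}
$$

It remains to evaluate $L$ and $W$ and to bound $R$.

Consider first the primitives, $\alpha=-m<0$. The periodic extension of $g$ has Fourier coefficients $(ip)^{-m-1}$, so Poisson summation in Eq. (9) gives

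$$
L=-(i\omega)^{-m}+O(1),\qquad B=\tfrac12\left[(i\omega)^{1-m}-(ip)^{1-m}-(iq)^{1-m}\right]+O(1). \tag{31}
$$

For $m=1$ we have $g''=-1/M$, and $B=-1/2$ exactly. Put $\mu=2m-2+\gamma$ and, with $\zeta$ the Riemann zeta function,

$$
\sigma_m^2=\frac c\pi\times\begin{cases}\zeta(\mu)\,(M/2\pi)^{\mu-1}, & \mu>1,\\ \ln k, & \mu=1.\end{cases} \tag{32}
$$

Passing to subsequences, we may assume that $k$ is either bounded or tends to infinity. If $k$ is bounded, then $W$ and $\sigma_m^2C(\omega)$ are $O(M^{2m+2\gamma-3})$. Both are negligible against $|L|^2C(\omega)$, which is of order $M^{2m+\gamma}$.

If $k\to\infty$, we use symmetry to restrict the sum to $|p|\le|q|$, where $|q|\ge\omega/2$, and set $\varepsilon=1/\ln k$. There are three ranges.

- For $|p|\le\varepsilon\omega$ we have $q\simeq\omega$ and $|B|^2\simeq|p|^{2-2m}/4$. These terms contribute $C(\omega)\,cM^{-1}\sum|p|^{-\mu}\simeq\sigma_m^2C(\omega)$ to $W$.
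- For $\varepsilon\omega<|p|\le\omega$ we have $|B|\le K|p|^{1-m}$. The contribution is at most $KC(\omega)M^{-1}\sum|p|^{-\mu}=o(\sigma_m^2C(\omega))$.
- For $|p|>\omega$ we have $|B|\le K\omega^{1-m}$. The contribution is at most $KC(\omega)\omega^{1-\mu}=o(\sigma_m^2C(\omega))$.

Thus $W\simeq\sigma_m^2C(\omega)$. Almost all of $W$ comes from $|p|+|q|\le3\omega$, so $W'/W\to0$.

Since $g$ is a polynomial, $R$ is the sum of the Taylor terms $R^{(l)}$ with $3\le l\le m+1$, and it vanishes for $m=1$. We have $\sum_d|g^{(l)}(d)|\le KM^{m-l+1}$. For $\beta>0$, Eq. (15) gives

$$
\|R^{(l)}\|_2\le KM^{m-l+3/2}(\ln M)^{l/2}=o(M^{m-1}).
$$

For $\beta=0$ we expand in modes. One of $l$ frequencies with sum $\omega$ has modulus at least $\omega/l$, so

$$
\|R^{(l)}\|_2\le KM^{m-l+1}M^{(1-l)/2}\sum_{p_1+\dots+p_l=\omega}\ \prod_j\frac1{|p_j|}\le K\,\frac{M^{m-(l-1)/2}(\ln M)^{l-1}}{\omega}.
$$

In both cases $\|R\|_2^2=o(\sigma_m^2C(\omega))$.

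Consider next the derivatives, $\alpha>0$. For odd $\alpha$ the kernel $g$ is even, and we set $\nu=0$. For even $\alpha$ it is odd, and we set $\nu=1$. In the Poisson summation formula for $\sum_dg'(d)e^{-i\omega d}$, the aliased terms and their derivatives are $O(\eta^{-N})$ for every $N$. Their sum is even in $\omega$ when $\nu=1$. Hence

$$
L=-(i\omega)^\alpha\Phi(\eta\omega)+O(\omega^{1+\nu}\eta^{-N}). \tag{33}
$$

With $q=\omega-p$, the quadratic kernel is

$$
B=-2\sum_dg''(d)\,e^{-i\omega d/2}\sin\frac{pd}2\,\sin\frac{qd}2. \tag{34}
$$

By parity, the exponential may be replaced by $\cos(\omega d/2)$ if $\nu=0$, and by $-i\sin(\omega d/2)$ if $\nu=1$. Put $t=\eta p$ and $\tau=\eta\omega$. Since $g''(d)=\eta^{-\alpha-2}\phi^{(\alpha+1)}(d/\eta)$,

$$
|B|\le K\tau^\nu\eta^{-\alpha-1}\min(1,\eta|p|)\min(1,\eta|q|).
$$

The summand of $W$ is therefore at most $K\tau^{2\nu}\eta^{2\gamma-2\alpha-2}(1+|t|)^{-2\gamma}$, which is integrable in $t$.

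Moreover, Eq. (34) is a Riemann sum. With $h(t)=(it)^{\alpha+1}\Phi(t)$, the quantity $\tau^{-\nu}\eta^{\alpha+1}B$ converges locally uniformly in $t$, to $-h(t)$ if $\nu=0$ and to $-h'(t)/2$ if $\nu=1$. The mesh in $t$ is $2\pi\eta/M\le\tau\to0$. Dominated convergence gives $W'/W\to0$ and

$$
W\simeq c^2A_\alpha\,\tau^{2\nu}\eta^{2\gamma-2\alpha-3}, \tag{35}
$$

where

$$
A_\alpha=\frac1{4^\nu\pi}\int_{-\infty}^{\infty}\left[\frac{d^\nu}{dt^\nu}\Big(t^{\alpha+1}\Phi(t)\Big)\right]^2\frac{dt}{|t|^{2\gamma}}>0. \tag{36}
$$

The error in Eq. (33) contributes $o(W)$ to the spectrum.

To bound $R$, let $T_d(y)$ be $g(d+y)$ minus its Taylor polynomial of degree two. Pairing $d$ with $-d$, we have

$$
R=\frac1{\sqrt M}\sum_n\sum_{d\ge1}e^{-i\omega n}\left[e^{-i\omega d}+(-1)^\nu\right]T_d(\Delta_du_n). \tag{37}
$$

The bracket is at most $2(\omega d)^\nu$ in modulus. The rapid decay of $\phi$ gives

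$$
|T_d'(y)|\le K\eta^{-\alpha-3}\,y^2\,(1+d/\eta)^{-2N}(1+|y|/\eta)^{2N}.
$$

By Eq. (15) and $V_d\le d$, it follows that $\|T_d'(\Delta_du_n)\|_4\le K\eta^{-\alpha-3}V_d(1+d/\eta)^{-N}$. For $\beta>0$, Eqs. (11) and (12) yield

$$
\|R\|_2^2\le K\sum_d(\omega d)^{2\nu}d^2\,\|T_d'\|_4^2\le K\tau^{2\nu}\eta^{-2\alpha-3}\ln^2\eta .
$$

For $\beta=0$, each spacing occurs $d$ times among the $\Delta_du_n$, and Eq. (17) yields

$$
\|R\|_2^2\le K\Big(\sum_d(\omega d)^\nu d\,\|T_d'\|_4\Big)^2\le K\tau^{2\nu}\eta^{-2\alpha}.
$$

Both bounds are $o(W)$.

Inserting these estimates in Eqs. (8) and (30), we have proved that, for every $\beta\ge0$ and every integer $\alpha$,

$$
\boxed{\ \langle S_M^{(\alpha)}(k)\rangle\simeq c\,\omega^{2\alpha-\gamma}+\begin{cases}c\,\sigma_m^2\,\omega^{-\gamma}, & \alpha=-m<0,\\[2pt] 0, & \alpha=0,\\[2pt] c^2A_\alpha\,\eta^{2\gamma-2\alpha-3}, & \alpha=1,3,5,\dots,\\[2pt] c^2A_\alpha\,\eta^{2\gamma-2\alpha-1}\,\omega^2, & \alpha=2,4,6,\dots\end{cases}\ } \tag{38}
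$$

The constants are given by Eqs. (5), (32) and (36). This is our central result, and it fixes the exact range of validity of Eq. (6) in the limit considered.

For primitives, Eq. (6) holds if and only if $\sigma_m\omega^m\to0$. For regular spectra this means $k\ll M^{1/(2m)}$. For chaotic spectra it means $k\ll M^{1/m}$ if $m\ge2$, and $k\ll M/\sqrt{\ln M}$ if $m=1$. Above these harmonics the statistic has the same color as $\delta_n$.

For derivatives, Eq. (6) holds only in the window

$$
\eta^{-1-(3-\gamma)/(2\alpha-\gamma-2\nu)}\ll\omega\ll\eta^{-1}.
$$

Below it the noise is white or $f^2$. The exceptions are the regular cases $\alpha=1,2$, where the two terms have the same color and the first dominates.

The last two lines of Eq. (38) assume $\eta\gg1$, but their colors do not depend on this assumption. Let $\phi$ be real analytic, for instance Gaussian, and fix any $\eta>0$. We claim that for all $\alpha>0$, $\beta\ge0$, large $M$ and $\omega\le\pi/2$,

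$$
K^{-1}\omega^{2\nu}\le\langle S_M^{(\alpha)}(k)\rangle\le K\omega^{2\nu}, \tag{39}
$$

where $K$ may now depend on $\eta$. The transform $\hat\delta^{(\alpha)}_\omega$ is given by Eq. (37) with $g(d+y)$ in place of $T_d(y)$. Since $\|g'(\ell_{nd})\|_4$ decays faster than any power of $d$, the estimates used for $R$ give the upper bound.

For the lower bound, take a smooth cutoff $0\le\theta\le1$ with compact support in $(0,\infty)$, and let

$$
\chi_n=g''(s_n)\,\theta(s_{n-1})\theta(s_n)\theta(s_{n+1}).
$$

The spacings have mean one, and their density is locally bounded uniformly in $M$ by our bound on the pair correlation. The zeros of $g''$ are isolated. We can therefore choose $\theta$ so that $\langle\chi_ng''(s_n)\rangle\ge1/K$.

Let $\partial_n=\partial/\partial E_n$ and $\partial_n^*=-\partial_n+\partial_nU$, with $U=0$ if $\beta=0$. Define $F_n=\partial_n^*\partial_{n+1}^*\chi_n$. Two integrations by parts give

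$$
\big|\langle\hat\delta^{(\alpha)}_\omega\hat F_{-\omega}\rangle\big|=\big|e^{-i\omega}+(-1)^\nu\big|\;\big|\langle\chi_ng_M''(s_n)\rangle\big|\ge\omega^\nu/K,
$$

where $g_M$, the periodization of $g$, tends to $g$ locally uniformly with its derivatives. By the Cauchy–Schwarz inequality, it suffices to show that $\|\hat F_{-\omega}\|_2\le K$.

For $\beta=0$ this follows from Eq. (17). For $\beta>0$, $F_n$ is a combination of $1$, $\partial_nU$, $\partial_{n+1}U$ and $\partial_nU\,\partial_{n+1}U$. Its coefficients are functions of three spacings, bounded with their derivatives and supported where $\chi_n$ is. On that support, every length $\ell$ ending at level $n$ or $n+1$ is bounded below. Hence the forces $\partial_nU=\beta\sum_d(y_{n-d,d}-y_{nd})$ have bounded fourth moments there, as in the estimate of $f_n$. Differentiating the coefficients therefore contributes $O(1)$ to Eq. (12). Differentiating a force gives a flow with $\ell|J|=\beta/\ell$ on the pairs ending at its level, and each pair is used by at most four of the $F_n$. By Eq. (18), these flows contribute at most $K\sum_dd^{-2}$. Equation (11) completes the proof of Eq. (39).

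The two statistics singled out in Ref. [5] illustrate these results. For the first primitive, Eq. (38) reads

$$
\langle S_M^{(-1)}(k)\rangle\simeq\begin{cases}\dfrac1{\pi\beta\,\omega^3}+\dfrac{\ln k}{\pi^3\beta^2\,\omega} & \text{for chaotic spectra},\\[10pt] \dfrac1{\omega^4}+\dfrac M{12\,\omega^2} & \text{for regular spectra}.\end{cases} \tag{40}
$$

The $1/f^4$ noise of regular spectra thus ends at $k=\sqrt{3M}/\pi$, which is about $17$ for a thousand levels. For the level density of a chaotic spectrum, smoothed with a Gaussian of standard deviation $\eta$,

$$
\langle S_M^{(1)}(k)\rangle\simeq\frac\omega{\pi\beta}+\frac1{2\pi^{5/2}\beta^2\eta^3}. \tag{41}
$$

The blue noise ends on a white floor. This floor agrees with the variance per level in the central limit theorem of Aguirre, Soshnikov and Sumpter [17] for the unmodulated pair sum, $k=0$. For general $\beta$ that theorem is known when $\eta$ grows at least like $M^{1/3+\varepsilon}$, whereas Eq. (38) allows $\eta$ to grow arbitrarily slowly.

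Several questions remain. Our proofs concern the ensembles (1), and their application to individual Hamiltonians rests on the conjectures of Refs. [1,2]. We have not obtained exact constants when $k/M$ or $\eta$ is of order one. For systems between order and chaos, where intermediate exponents are observed for $\delta_n$ [18], the crossovers are also undetermined.

To summarize, sampling the staircase at its own levels changes the noise of the statistics $\delta_n^{(\alpha)}$ with $\alpha\neq0$ by a term that we have computed exactly to leading order. When the number of levels tends to infinity before the frequency tends to zero, at fixed resolution, only four colors remain: $1/f^2$, $1/f$, white and $f^2$. In that limit the exponent distinguishes chaotic from regular spectra for $\alpha\le0$, while for $\alpha>0$ it depends only on the parity of $\alpha$.

&nbsp;

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

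[2] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] A. Relaño, J. M. G. Gómez, R. A. Molina, J. Retamosa and E. Faleiro, Phys. Rev. Lett. **89**, 244102 (2002).

[4] E. Faleiro *et al.*, Phys. Rev. Lett. **93**, 244101 (2004).

[5] L. Salasnich, *Colored noise in quantum chaos*, arXiv:cond-mat/0502354.

[6] R. Riser, V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **118**, 204101 (2017), and arXiv:1910.07432; R. Riser and E. Kanzieper, arXiv:2209.04723.

[7] P. J. Forrester and N. S. Witte, arXiv:2408.15571.

[8] P. Tian, R. Riser and E. Kanzieper, J. Math. Phys. **67**, 123501 (2026).

[9] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205.

[10] A. V. Balakrishnan, IRE Trans. Inf. Theory **8**, 226 (1962).

[11] P. Bourgade, L. Erdős and H.-T. Yau, Duke Math. J. **163**, 1127 (2014); J. Boursier, arXiv:2112.05881.

[12] K. Johansson, Duke Math. J. **91**, 151 (1998).

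[13] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[14] C. Borell, Ark. Mat. **12**, 239 (1974).

[15] N. Shimakura, Tôhoku Math. J. **29**, 287 (1977); W. Stannat, Ann. Probab. **28**, 667 (2000).

[16] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010); J. P. Keating and N. C. Snaith, Commun. Math. Phys. **214**, 57 (2000).

[17] A. Aguirre, A. Soshnikov and J. Sumpter, arXiv:1912.07110; A. Aguirre and A. Soshnikov, arXiv:2109.13339.

[18] J. M. G. Gómez *et al.*, Phys. Rev. Lett. **94**, 084101 (2005).
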